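# Dynamics of a trapped binary Bose-Einstein condensate without the Gaussian closure: Almost shape invariant states that last for all time

Claude

*Autonomous unpublished manuscript*

## Abstract

Two condensates that swing against each other in a harmonic trap collide twice per period, and no conservation law stops the collisions from deforming them. Pal and Bhattacharjee found, from a Gaussian closure of the Ehrenfest equations and from simulations, that the packets can stay almost shape invariant at weak interspecies coupling $g_{\alpha\beta}$. They left the strongly coupled phase separated case open. We prove that the one dimensional coupled Gross-Pitaevskii equations (CGPE) have exact time periodic solutions of this kind. For every $g_{\alpha\beta}\ne0$ and almost all atom numbers there is a sequence of such solutions with relative amplitude $A\to\infty$. Each packet stays within $O(A^{-2})$ of its stationary shape for all time, and this order is attained. For weak $g_{\alpha\beta}$ such solutions exist near any amplitude, overlapping or phase separated. The intraspecies couplings may have either sign and any nonzero strength.

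## 1. Introduction and the Ehrenfest setting

A displaced condensate in a harmonic trap oscillates with no change of shape, whatever its self-interaction. This is Kohn's theorem [1,2]. It covers a binary condensate when the two species move together, but not when they move against each other. The relative motion can then feed internal excitations. Its frequency shift and damping have been studied in experiments and simulations [3-5], and Navarro et al [6] described it with a Gaussian variational model.

Pal and Bhattacharjee [7] closed the Ehrenfest equations by assuming that each packet stays Gaussian. They found states whose widths are almost constant while the distance $x_d$ between the centres oscillates, and simulations over finite times supported this. Their phase separated example in a trap has weak interspecies coupling, and they remarked that shape invariance may be lost at strong coupling. A closure discards almost all the modes that could absorb energy, so it cannot decide whether the shapes persist.

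Rigorous work does not settle the question either. Orbital stability of stationary states [8] applies only when the relative motion has little energy. Periodic and quasi-periodic solutions of the trapped one species equation have been constructed at weak nonlinearity [9,10], and periodic orbits at finite nonlinearity have been sought numerically [11]. Travelling waves and multi-solitons are known for coupled lowest Landau level equations [12]. We know of no earlier construction of exact solutions of the trapped CGPE in which two species of finite self-interaction pass through each other forever.

In Sec. 2 we study the uncoupled packets. In Sec. 3 we construct the solutions and compute their change of shape. Several tools are borrowed. Rational periods as a remedy for small divisors go back to Rabinowitz [13], and the treatment of the packet positions is a Lyapunov-Schmidt reduction as in [14]. Combining a very accurate approximate solution with a gap produced by moving eigenvalues is the strategy of Malchiodi and Montenegro [15]; see also [16]. The local smoothing estimate is of the type proved in [17].

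In trap units the CGPE for the species $j=\alpha,\beta$ read

$$
i\partial_t\psi_j=H\psi_j+\big(g_j|\psi_j|^2+g|\psi_{j'}|^2\big)\psi_j,\qquad H=\tfrac12(-\partial_x^2+x^2), \tag{1}
$$

where $j'$ is the other species and $g=g_{\alpha\beta}$. We write $h_n$ for the normalized eigenfunctions of $H$ and $\Sigma^m$ for the domain of $H^{m/2}$. The reference shape $Q_j$ is a nodeless solution of

$$
HQ_j+g_jQ_j^3=\mu_jQ_j,\qquad \int Q_j^2\,dx=N_j, \tag{2}
$$

on the branch that starts from $h_0$ (Sec. 2.1).

The centres $x_j$ obey the exact Ehrenfest equations

$$
N_\alpha(\ddot x_\alpha+x_\alpha)=-N_\beta(\ddot x_\beta+x_\beta)=-g\int|\psi_\alpha|^2\,\partial_x|\psi_\beta|^2\,dx .
$$

If the shapes were rigid, $x_d=x_\alpha-x_\beta$ would satisfy $\ddot x_d+x_d=-gW'(x_d)/\bar N$, where

$$
W(y)=\int Q_\alpha^2(x)Q_\beta^2(x+y)\,dx,\qquad \bar N=\frac{N_\alpha N_\beta}{N_\alpha+N_\beta}.
$$

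Averaging would then predict the frequency $1-gB(A)$ at amplitude $A$, with

$$
B(A)=-\frac{w'(A)}{\bar NA},\qquad w(A)=\frac1{2\pi}\int_0^{2\pi}W(A\cos\theta)\,d\theta . \tag{3}
$$

The substitution $y=A\cos\theta$ gives, for large $A$,

$$
B(A)=\frac{N_\alpha+N_\beta}{\pi A^3}+O(A^{-5}), \tag{4}
$$

and this expansion may be differentiated. We shall realize this motion without assuming anything about the shapes.

Call a solution of Eq. (1) in $C(\mathbb R;\Sigma^2)$ a *counter-oscillating state* with frequency $\Omega$, amplitude $A=a_\alpha-a_\beta$ and shape error $\eta$ if its densities have period $2\pi/\Omega$ and

$$
\sup_{t\in\mathbb R}\ \big\||\psi_j(\cdot,t)|-Q_j(\cdot-a_j\cos\Omega t)\big\|_{L^2\cap L^\infty}\le\eta,\qquad j=\alpha,\beta .
$$

**Theorem.** *Let $g_\alpha,g_\beta\neq0$.*

**i) Arbitrary interspecies coupling.** *Let $g\ne0$. For almost every $(N_\alpha,N_\beta)\in(0,\infty)^2$ and every sufficiently large integer $q$, there is a counter-oscillating state with exactly these atom numbers and with*

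$$
\Omega=1-\frac{\operatorname{sgn}g}{q},\qquad A=\Big(\frac{|g|(N_\alpha+N_\beta)\,q}{\pi}\Big)^{1/3}+O(1),\qquad \eta=O(A^{-2}).
$$

*The order of the shape error is attained: for some $c>0$ independent of $q$,*

$$
\sup_t\ \inf_y\ \big\||\psi_j(\cdot,t)|-Q_j(\cdot-y)\big\|_{L^2}\ge cA^{-2}. \tag{5}
$$

**ii) Arbitrary amplitude.** *For almost every $(N_\alpha,N_\beta)$, every $A_0>0$ outside a discrete set, and all sufficiently small $g\neq0$, there is a counter-oscillating state with atom numbers $N_j+O(g)$ and with*

$$
A=A_0+O(g),\qquad \Omega=1-gB(A_0)+O(g^2),\qquad \eta=O(g).
$$

## 2. Dynamics of the uncoupled packets

### 2.1 Stationary shapes

We drop the species label on $Q$, $\mu$ and $N$. A curve of even positive solutions of Eq. (2) bifurcates from $h_0$ at $\mu=\frac12$. It continues analytically over all $\mu$ with $g_j(\mu-\frac12)>0$. We recall the standard argument.

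Put $L_-=H-\mu+g_jQ^2$ and $L_+=L_-+2g_jQ^2$. Along any continuation, $Q$ remains the positive ground state of $L_-$. Since $L_+Q'=-xQ$, the maximum principle shows that $Q'\le0$ on $x>0$ exactly when $L_+$ is positive on odd functions, and then $Q'<0$ there. One condition is closed and the other open, so both persist.

For $g_j>0$ we have $L_+>0$. For $g_j<0$ the lowest eigenvalue of $L_+$ is negative, because $\int QL_+Q<0$. The second has an odd eigenfunction and is therefore positive. So $L_+$ is always invertible.

The curve stays bounded on compact ranges of $\mu$. For $g_j>0$ this follows from $g_jQ^2\le\mu$. For $g_j<0$ the action $S=\frac12\int Q(H-\mu)Q$ obeys $dS/d\mu=-N$ and $S\ge\frac12(\frac12-\mu)N$, so Gronwall's lemma applies. Finally, $\mu$ is the lowest eigenvalue of $H+g_jQ^2$, which gives $-\frac12g_j^2N^2\le\mu\le\frac12+|g_j|N$ and prevents $Q$ from vanishing at $\mu\ne\frac12$. Hence $N(\mu)$ takes every positive value.

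The functions $Q,Q'$ have Gaussian decay. Solving Eq. (2) in complex discs then extends $Q$ to a decaying holomorphic function on a strip, so $B$ is analytic on $(0,\infty)$. It is positive, because both densities are even and decreasing in $|x|$. By Eq. (4) it is not constant, so the zeros of $B'$ are isolated. They form the discrete set in part ii).

### 2.2 Periodic motion and the moving frame

Put $\Omega=1+\delta$, $\theta=\Omega t$ and $\psi_j=e^{-i\mu_jt}\varphi_j(x,\theta)$. Eq. (1) becomes

$$
\mathcal E_j(\varphi):=(D-\mu_j)\varphi_j+\big(g_j|\varphi_j|^2+g|\varphi_{j'}|^2\big)\varphi_j=0,\qquad D=H-i\Omega\partial_\theta . \tag{6}
$$

We work with functions that have the symmetries

$$
f(x,\theta+\pi)=f(-x,\theta),\qquad f(x,-\theta)=\overline{f(x,\theta)} ,
$$

which $\mathcal E$ preserves. They form a real Hilbert space $\mathcal H$ with product $\langle f,h\rangle=\frac1{2\pi}\operatorname{Re}\int_0^{2\pi}\!\!\int\bar fh\,dx\,d\theta$ and norm $\|\cdot\|$. An orthonormal basis is $h_ne^{-ik\theta}$ with $n-k$ even, on which $D=n+\frac12-k\Omega$. We write $D_1$ for $D$ at $\Omega=1$, so that $D=\Omega D_1-\delta H$. In $L^p\Sigma^m$, the $L^p$ norm refers to $\theta$.

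With $\hat p=-i\partial_x$, define

$$
\Xi=x\cos\theta-\hat p\sin\theta,\qquad \Pi=x\sin\theta+\hat p\cos\theta,\qquad T_a=e^{-ia\Pi}.
$$

Explicitly, $(T_af)(x,\theta)=e^{iP(x-X/2)}f(x-X,\theta)$ with $X=a\cos\theta$ and $P=-a\sin\theta$. This operator preserves $\mathcal H$ and commutes with $D_1$. Also $T_a^{-1}HT_a=H+a\Xi+a^2/2$, so

$$
T_a^{-1}DT_a=D-\delta a\,\Xi-\tfrac12\delta a^2. \tag{7}
$$

Replacing $\theta$ by $\theta/\Omega$ in $T_a$ gives an operator $\tilde T_a$ that commutes with $D$ but is not periodic. For $0\le\theta\le2\pi$ the two differ by a displacement $O(\delta a)$ in position and momentum, and by a phase $O(\delta a^2)$.

### 2.3 Fast waves interact weakly with a packet

Let $b(x)=(1+x^2)^{-1/2}$ and $\|f\|_D=\|f\|+\|Df\|$. Suppose $|\delta|\le\frac12$ and $|\delta a|\le1$. For functions on $\mathbb R\times[0,2\pi]$ and $\Lambda\ge1$ we claim that $\|f\|_{L^\infty L^2}\le C\|f\|_D$ and

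$$
\|b(x-a\cos\theta)f\|\le C\|1_{H\le\Lambda}\tilde T_a^{-1}f\|+C\Lambda^{-1/4}\|f\|_D . \tag{8}
$$

The first bound is Duhamel's formula. For the second, conjugation by $\tilde T_a$ reduces matters to $a=0$. We use the bound $h_n(x)^2\le Cn^{-1/2}$ for $|x|\le\sqrt n$ [18], which gives $\|bh_n\|_{L^2}^2\le C(1+n)^{-1/2}$. Orthogonality in time gives

$$
\int_0^{2\pi}\Big\|b\,e^{-iHt}\sum c_nh_n\Big\|_{L^2}^2dt=2\pi\sum|c_n|^2\|bh_n\|^2_{L^2}.
$$

Applying this to Duhamel's formula for $1_{H>\Lambda}f$, with Minkowski's inequality, proves Eq. (8).

If $\|f\|_D$ is bounded, then $1_{H\le\Lambda}\tilde T_a^{-1}f$ takes values in a fixed finite dimensional space and has a $\theta$-derivative bounded in $L^2$. Letting $\Lambda\to\infty$ in Eq. (8) therefore gives a compactness property.

**(C)** *If along a sequence $\|f\|_D$ is bounded, $\delta\to0$, $\delta a^2\to0$ and $T_a^{-1}f\rightharpoonup0$, then $\|b(x-a\cos\theta)f\|\to0$.*

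In particular, multiplication by $Q_j^2$ is compact relative to $D_1$.

### 2.4 Nonresonant chemical potentials

The linearization of one uncoupled equation is

$$
L_jr=(D_1-\mu_j+2g_jQ_j^2)r+g_jQ_j^2\bar r .
$$

Its kernel contains the Kohn mode $\zeta_j=-i\Pi Q_j$, and $\langle\Xi Q_j,\zeta_j\rangle=N_j/2$. We call $\mu=(\mu_\alpha,\mu_\beta)$ *nonresonant* if, for both species:

* (a) $\mu_j-\frac12\notin2\mathbb Z$ and $dN_j/d\mu_j\ne0$;
* (b) the kernel of $L_j$ in $\mathcal H$ is spanned by $\zeta_j$;
* (c) in case i) only, $D_1-\mu_j+gQ_{j'}^2$ is injective on $\mathcal H$.

Condition (c) excludes resonant capture of atoms by the other packet. Under (a), $D_1-\mu_j$ is invertible, and the operators in (b) and (c) are Fredholm by (C). So the nonresonant set is open.

It also has full measure. Condition (a) fails only on a discrete set of $\mu_j$. For fixed $\mu_{j'}$, (c) fails only for countably many $\mu_j$.

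For (b), write $r=f_1\cos k\theta-if_2\sin k\theta$, with $f_1,f_2$ real of parity $(-1)^k$. For $k=0$ we get the invertible operator $L_+$. For $k\ge1$ we get

$$
M_k=\begin{pmatrix}L_+&-k\\-k&L_-\end{pmatrix}.
$$

This is an analytic self-adjoint family with compact resolvent, so its kernel has minimal dimension outside a discrete set of $\mu_j$ [19]. In the limit $N_j\to0$ the kernel is spanned by $(h_k,h_k)$. For $k=1$ the minimal dimension is therefore one. For $k\ge2$, first order perturbation theory moves the zero eigenvalue to

$$
g_jN_j\Big(2\!\int\! h_0^2h_k^2-\!\int\! h_0^4\Big)+o(N_j)=g_jN_j\Big(\frac{2}{4^{k}}\binom{2k}{k}-1\Big)\int h_0^4+o(N_j)\neq0 .
$$

Hence (b) fails only for countably many $\mu_j$.

For nonresonant $\mu$ and data with the symmetries of $\mathcal H$, the problem

$$
L_jr-\nu\,\Xi Q_j=F,\qquad \langle r,\Xi Q_j\rangle=\kappa \tag{9}
$$

has a unique solution $(r,\nu)$. It depends smoothly on $\mu_j$, and for each $m$

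$$
\|r\|_{L^\infty\Sigma^m}+|\nu|\le C_m\big(\|F\|_{L^1\Sigma^m}+|\kappa|\big). \tag{10}
$$

To see this, note that $e^{-i\pi(H-\mu_j)}$ composed with reflection is the scalar $e^{i\pi(\mu_j-1/2)}\neq1$. By Duhamel's formula, $(D_1-\mu_j)^{-1}$ maps $L^1\Sigma^m$ to $L^\infty\Sigma^m$. Subtracting $(D_1-\mu_j)^{-1}F$ from $r$ reduces the problem to $F\in L^2\Sigma^m$. On that space the problem has index zero, because $H^{m/2}Q_j^2H^{-m/2}-Q_j^2$ is compact on $L^2(\mathbb R)$. It is injective, since for zero data pairing with $\zeta_j$ gives $\nu=0$, and then (b) gives $r=0$.

## 3. Dynamics when the packets interact in the trap

Fix a small closed square $\mathcal O$ of nonresonant $\mu$, with sides parallel to the diagonals. In case ii) its centre corresponds to the given atom numbers. Until Sec. 3.4, $Q_j$ and $N_j$ are evaluated at $\mu_j$. We take $\delta=-\operatorname{sgn}(g)/q$ with $q$ a large integer, and treat the two cases together.

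* **i)** $g$ is fixed, $A_*=q^{1/3}$ and $\epsilon=q^{-1/3}$.
* **ii)** $q$ is the integer nearest to $1/(|g|B(A_0))$, with $B$ evaluated at the centre of $\mathcal O$. Here $A_*=1$ and $\epsilon=1/q$.

We let $a=(a_\alpha,a_\beta)$ vary so that $a/A_*$ stays in a compact set on which $a_\alpha>a_\beta$. In both cases

$$
A\le Cq^{1/3},\qquad |\delta|A^2+|g|/A\le C\epsilon,\qquad |g|/A^2\le C|\delta|A .
$$

Constants are independent of $q$ and $\mu\in\mathcal O$, and in case ii) also of $g$.

### 3.1 Approximate solutions

Put $\varphi_j=T_{a_j}u_j$ and $s_j=(a_j-a_{j'})\cos\theta$. By Eq. (7),

$$
\Omega^{-1}T_{a_j}^{-1}\mathcal E_j=(D_1-\mu_j+g_j|u_j|^2)u_j+\mathcal P_j(u), \tag{11}
$$

where

$$
\Omega\,\mathcal P_j(u)=g|u_{j'}(x+s_j)|^2u_j-\delta\big(H+a_j\Xi+\tfrac12a_j^2-\mu_j+g_j|u_j|^2\big)u_j .
$$

Since $b(x)b(x+y)\le Cb(y)$, for $m\ge1$ and any integer $p\ge0$ we have

$$
\|f_1(\cdot+y)f_2(\cdot+y)f_3\|_{\Sigma^m}\le Cb(y)^p\prod_{l=1}^3\|f_l\|_{\Sigma^{m+p}} . \tag{12}
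$$

Also $\int_0^{2\pi}b(A\cos\theta)^2d\theta\le C/A$. Hence $\mathcal P$ and its derivatives in $u$ are $O(\epsilon)$ as maps from bounded sets of $L^\infty\Sigma^{m+2}$ to $L^1\Sigma^m$, and $O(1)$ as maps to $L^\infty\Sigma^m$. The same holds, with a larger loss in $m$, after applying $\partial_\mu$ or $A\partial_a$. Indeed $A\partial_as_j=O(|s_j|)$, and Eq. (12) absorbs this factor.

Let $\mathcal Q_j(r)$ denote the terms of degree two and three in $g_j|Q_j+r|^2(Q_j+r)$. Starting from $r^{(0)}=0$, define $r_j^{(\ell+1)}$ by solving Eq. (9) with $\kappa=0$ and

$$
F=-\mathcal P_j(Q+r^{(\ell)})-\mathcal Q_j(r_j^{(\ell)}).
$$

By Eq. (10) and induction, $r^{(\ell+1)}-r^{(\ell)}=O(\epsilon^{\ell+1})$ in every $L^\infty\Sigma^m$. The loss in $m$ is harmless, since $Q_j$ is a Schwartz function and we stop after a fixed number of steps. We obtain functions $u_j$ and real numbers $\nu_j$ with

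$$
\mathcal E_j(\varphi)=T_{a_j}\big(\nu_j\,\Xi Q_j+R_j\big),\qquad u_j-Q_j=O(\epsilon),\qquad R_j=O(q^{-300}) \tag{13}
$$

in every $L^\infty\Sigma^m$. The two estimates also hold after applying $\partial_\mu$ or $A\partial_a$.

The equation for each iterate expresses its $\theta$-derivative through the iterates themselves, and each $\theta$-derivative of $s_j$ costs a factor $A$. Hence

$$
\|\partial_\theta^su_j\|_{L^\infty\Sigma^m}\le C_{s,m}A^s, \tag{14}
$$

again also after applying $\partial_\mu$ or $A\partial_a$.

### 3.2 Ehrenfest equation for the amplitudes

We now choose $a$ so that $\nu_\alpha=\nu_\beta=0$. The map $2\mathcal E$ is the gradient of the action of Eq. (6). By Eq. (7), at fixed $u$ the part of the action that depends on $a$ is

$$
-\delta\sum_j\Big(a_j\langle u_j,\Xi u_j\rangle+\tfrac12a_j^2\|u_j\|^2\Big)+g\,w_u(A),
$$

where $w_u$ is defined like $w$, with $|u_j(x,\theta)|^2$ in place of $Q_j^2$. Differentiating in $a_j$ at fixed $u$ gives the averaged Ehrenfest equation

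$$
2\langle\nu_j\Xi Q_j+R_j,\,-i\Pi u_j\rangle=-\delta a_j\|u_j\|^2-\delta\langle u_j,\Xi u_j\rangle\pm g\,w_u'(A),
$$

with the upper sign for $\alpha$.

We have $\langle u_j,\Xi u_j\rangle=O(\epsilon)$, and

$$
|w_u'-w'|\le C\epsilon\int_0^{2\pi}|\cos\theta|\,b(A\cos\theta)^3d\theta\le C\epsilon A^{-2}.
$$

Therefore

$$
\begin{aligned}
N_\alpha\nu_\alpha+N_\beta\nu_\beta&=-\delta(N_\alpha a_\alpha+N_\beta a_\beta)+O(\epsilon|\delta|A),\\
\nu_\alpha-\nu_\beta&=-A\big(\delta+gB(A)\big)+O(\epsilon|\delta|A).
\end{aligned} \tag{15}
$$

The errors obey the same bound after applying $\partial_\mu$ or $A\partial_a$.

The leading terms vanish when the centre of mass is at rest and $|g|B(A)=1/q$. This zero is nondegenerate, by Eq. (4) in case i) and because $B'(A_0)\ne0$ in case ii). In the variables $a/A_*$ and $\nu/(|\delta|A_*)$, Eq. (15) is an $O(\epsilon)$ perturbation in $C^1$ of a map that does not depend on $q$. For small $\mathcal O$, the implicit function theorem gives a $C^1$ solution $a(\mu)$ of $\nu=0$, with

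$$
|g|B(A)=\frac{1+O(\epsilon)}q,\qquad |\partial_\mu a|\le CA,\qquad \|(\partial\nu/\partial a)^{-1}\|\le Cq . \tag{16}
$$

From now on $a=a(\mu)$, so that $\varphi$ solves Eq. (6) up to the tiny residual $R$.

### 3.3 Linearized dynamics around the colliding packets

To remove the residual we must invert the self-adjoint operator $\mathcal L=D-\mu+\mathcal V$ on $\mathcal H\times\mathcal H$, where

$$
(\mathcal Vf)_j=\big(g_j|\varphi_j|^2+g|\varphi_{j'}|^2\big)f_j+2\varphi_j\operatorname{Re}\big(g_j\bar\varphi_jf_j+g\bar\varphi_{j'}f_{j'}\big).
$$

Put $b_l=b(x-a_l\cos\theta)$. By Eq. (14) and the explicit form of $T_a$,

$$
|\mathcal V|\le C(b_\alpha^2+b_\beta^2),\qquad \|\partial_\theta^s\mathcal V\|_\infty\le C_sA^{2s}. \tag{17}
$$

The difficulty is that $\Omega\ne1$, so the harmonics with $k$ of order $q$ or larger can resonate with the trap. We separate low and high harmonics at $K=q^{19/20}$. Note that $K/q\to0$ and $A^2/K\le Cq^{-1/4}$.

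**Low harmonics.** Let $c_j(f)=\langle T_{a_j}\Xi Q_j,f_j\rangle$. We claim that for large $q$, every $f$ containing only harmonics $|k|\le128K$ satisfies

$$
\|f\|\le C\big(\|\mathcal Lf\|+|c_\alpha(f)|+|c_\beta(f)|\big). \tag{18}
$$

Otherwise there is a sequence $q\to\infty$ along which $\mu$ converges, $\|f\|=1$, and the bracket tends to zero. Then $\|f\|_D$ is bounded. Passing to a subsequence, $T_{a_l}^{-1}f_j\rightharpoonup F_{jl}$ for each $j,l$. Conjugate the $j$-th component of $\mathcal Lf$ by $T_{a_l}$ and test it against a basis function. By Eq. (7), the conjugated $D$ tends to $D_1$ on such functions.

In case i), the terms containing $\varphi_{l'}$ vanish in the limit, since $|A\cos\theta|\to\infty$ for almost every $\theta$. We get

$$
L_lF_{ll}=0,\qquad\langle\Xi Q_l,F_{ll}\rangle=0,\qquad (D_1-\mu_j+gQ_l^2)F_{jl}=0\quad(j\ne l).
$$

By (b) and (c), all $F_{jl}$ vanish. By (C), $\|b_lf_j\|\to0$ for all $j,l$, so $\|\mathcal Vf\|\to0$.

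In case ii), $g\to0$. The first two relations still hold and give $\|b_jf_j\|\to0$, which again implies $\|\mathcal Vf\|\to0$.

In both cases $\|(D-\mu)f\|\to0$. This is impossible, because on the harmonics in question

$$
|n+\tfrac12-k\Omega-\mu_j|\ge\operatorname{dist}(\mu_j-\tfrac12,2\mathbb Z)-128K/q,
$$

which is bounded below by (a). This proves Eq. (18).

**Resonant modes consist of high harmonics.** Suppose that

$$
\|f\|=1,\qquad\|\mathcal Lf\|\le q^{-2}. \tag{19}
$$

Differentiate Eq. (13) in $a_l$ at fixed $\mu$, evaluate at $\nu=0$ and pair with $f$. This gives

$$
\sum_j\frac{\partial\nu_j}{\partial a_l}\,c_j(f)=\langle\partial_{a_l}\varphi,\mathcal Lf\rangle+O(q^{-300}).
$$

Since $\|\partial_a\varphi\|\le C$, Eq. (16) yields $c_j(f)=O(1/q)$.

Let $\chi$ be smooth and even, with $0\le\chi\le1$, equal to one on $[-1,1]$ and supported in $[-2,2]$. The multipliers $\chi_\ell=\chi(k/(4^\ell K))$, $0\le\ell\le4$, commute with $D$ and with complex conjugation. They are convolutions in $\theta$, so Eq. (17) gives

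$$
\|[\mathcal V,\chi_\ell]\|\le CA^2/K,\qquad \|\chi_\ell\mathcal V(1-\chi_{\ell+1})\|\le C(A^2/K)^4\le C/q .
$$

The second bound holds because only harmonics of $\mathcal V$ of order at least $2K$ contribute. Similarly $\|(1-\chi_\ell)T_{a_j}\Xi Q_j\|\le C/q$, so $c_j(\chi_\ell f)=O(1/q)$.

Applying Eq. (18) to $\chi_\ell f$, we obtain

$$
\|\chi_\ell f\|\le C/q+Cq^{-1/4}\|\chi_{\ell+1}f\|,\qquad \ell=0,1,2,3 .
$$

Hence $\|\chi_0f\|\le C/q$.

Let $f_+$ be the part of $f$ with $k>K$. We have $|D|\ge K/2$ on the modes with $k<-K$, and also on those with $k>K$ and $H\le K/4$. Since $\|Df\|\le C$,

$$
\|f-f_+\|+\|1_{H\le K/4}f\|\le C/K . \tag{20}
$$

Next, $\|H\tilde T_a1_{H\le\Lambda}\|\le C(\Lambda+a^2)$. Taking adjoints,

$$
\|1_{H\le\Lambda}\tilde T_a^{-1}1_{H>K/4}\|\le C(\Lambda+a^2)/K .
$$

We insert this and Eq. (20) in Eq. (8), with $\Lambda=q^{3/4}$, and find

$$
\|b_lf\|\le C(q^{-1/5}+q^{-3/16})\le Cq^{-3/16}. \tag{21}
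$$

**Small eigenvalues move monotonically.** Let a dot denote the derivative along $\mu+(\tau,\tau)$, including the dependence through $a(\mu)$. Then $\dot{\mathcal L}=-1+\dot{\mathcal V}$. We claim that for large $q$, Eq. (19) implies

$$
\langle\dot{\mathcal L}f,f\rangle\le-\tfrac12 . \tag{22}
$$

By Eq. (16), the centre $X_j=a_j\cos\theta$ has derivative $O(A)$. The phase in $T_{a_j}$ has derivative $O\big(A(|x|+A|\cos\theta|)\big)$.

The complex linear part of $\mathcal V$ has the coefficients $|\varphi_j|^2$ and $\varphi_j\bar\varphi_{j'}$. The first contain no phase. The second are localized at both centres, and

$$
|x|+A|\cos\theta|\le C\big(|x-X_\alpha|+|x-X_\beta|\big).
$$

So the derivatives of all these coefficients are bounded by $CA(b_\alpha^2+b_\beta^2)$. By Eq. (21), their contribution to $\langle\dot{\mathcal V}f,f\rangle$ is at most $Cq^{1/3-3/8}$, which tends to zero.

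The antilinear part has the coefficients $v=\varphi_j\varphi_l$, for which $\|\partial_\theta^s\dot v\|_\infty\le CA^{2+2s}$. By Eq. (20), replacing $f$ by $f_+$ costs $O(A^2/K)$. In an integral of $\dot v$ against two components of $\bar f_+$, only harmonics of $\dot v$ of order at least $2K$ contribute. Such an integral is $O\big(A^2(A^2/K)^4\big)$. Both errors tend to zero, which proves Eq. (22).

The same bounds show that the derivative of $\mathcal L$ in any direction of $\mu$ has norm at most $CA^2$.

**Removing the resonant parameters.** Cut $\mathcal O$ into segments parallel to $(1,1)$, of length between $q^{-5}$ and $2q^{-5}$. Discard each segment on which $\operatorname{dist}(\mu_j-\frac12,q^{-1}\mathbb Z)<q^{-3}$ at some point for some $j$. This removes measure $O(q^{-2})$. Since $q\Omega$ is an integer, $|D-\mu|\ge q^{-3}$ on the remaining segments.

On such a segment, let $f$ be a unit vector in the spectral subspace of $\mathcal L$ for the window $[-\frac12q^{-3},\frac12q^{-3}]$. Then $\|\mathcal Vf\|\ge\frac12q^{-3}$. Take $\Lambda=q^{14}$. If $f$ were orthogonal to all modes with $n,|k|\le4\Lambda$, we would have $\|1_{H\le\Lambda}f\|\le C/\Lambda$. Since $|\mathcal V|\le CAb(x)$, Eq. (8) with $a=0$ would give

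$$
\|\mathcal Vf\|\le CA\Lambda^{-1/4}\le Cq^{-19/6},
$$

a contradiction. So the spectrum in the window consists of at most $Cq^{28}$ eigenvalues, counted with multiplicity.

Continued in increasing order, these eigenvalues are Lipschitz functions of $\tau$. At almost every $\tau$, the derivative of each equals $\langle\dot{\mathcal L}f,f\rangle$ for a normalized eigenvector $f$ [19]. Along a segment they move by $O(q^{2/3-5})$. So any eigenvalue that comes within $q^{-35}$ of zero stays in the window on the whole segment.

By Eq. (22), each such eigenvalue lies in $[-q^{-35},q^{-35}]$ for a set of $\tau$ of length at most $4q^{-35}$. The bad fraction of the segment is therefore $O(q^{28-35+5})$. We conclude that

$$
\|\mathcal L^{-1}\|\le q^{35}\quad\text{for all }\mu\in\mathcal O\text{ outside a set of measure }O(q^{-2}). \tag{23}
$$

### 3.4 Solving the CGPE

Let $\mu$ satisfy Eq. (23) and lie away from the boundary of $\mathcal O$. In the disc of radius $q^{-37}$ around $\mu$ we still have $\|\mathcal L^{-1}\|\le2q^{35}$.

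We solve in the space $\mathcal Y$ with norm $\|Hf\|+\|HDf\|$. It embeds in the algebra of continuous $\Sigma^2$-valued functions of $\theta$. We have

$$
[H,\mathcal V]f=-\tfrac12\mathcal V_{xx}f-\mathcal V_xf_x,\qquad |\mathcal V_x|+|\mathcal V_{xx}|\le CA^2 .
$$

Thus $\mathcal Lf=F$ implies

$$
\|Hf\|\le2q^{35}\big(\|HF\|+CA^2\|f\|^{1/2}\|Hf\|^{1/2}\big).
$$

This is justified by first replacing $H$ with $H(1+\sigma H)^{-1}$ and then letting $\sigma\downarrow0$. Together with the equation, it gives $\|\mathcal L^{-1}F\|_{\mathcal Y}\le q^{110}\|HF\|$ for large $q$.

In $L^\infty\Sigma^2$ we have $\varphi=O(q)$ and $\mathcal E(\varphi)=O(q^{-299})$. The map

$$
f\longmapsto f-\mathcal L^{-1}\mathcal E(\varphi+f)
$$

therefore sends the ball of radius $q^{-150}$ in $\mathcal Y$ into the ball of radius $Cq^{-189}$, with Lipschitz constant $Cq^{-39}$. Its fixed point gives an exact solution of Eq. (6), which depends continuously on the point of the disc.

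It remains to prescribe the atom numbers. By Eqs. (13) and (16), the map

$$
\mathcal N(\mu)=\big(\|u_\alpha\|^2,\|u_\beta\|^2\big)
$$

differs from $(N_\alpha(\mu_\alpha),N_\beta(\mu_\beta))$ by $O(\epsilon)$ in $C^1$. By (a) it is uniformly bi-Lipschitz, and its image contains a neighbourhood $\mathcal O'$, independent of $q$, of the atom numbers at the centre of $\mathcal O$.

The conserved atom numbers of the exact solution differ from $\mathcal N$ by $O(q^{-150})$. By Brouwer's theorem, they take the value $\mathcal N(\mu)$ at some point of the disc. So for each large $q$, every pair of atom numbers in $\mathcal O'$ outside a set of measure $O(q^{-2})$ carries an exact solution. Its shape error is $O(\epsilon)$ by Eq. (13).

* **Case i).** Since $\sum q^{-2}<\infty$, the Borel-Cantelli lemma shows that almost every point of $\mathcal O'$ is admissible for all large $q$. By Secs. 2.1 and 2.4, countably many such neighbourhoods cover almost all of $(0,\infty)^2$. The formula for $A$ follows from Eqs. (4) and (16).
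* **Case ii).** A disc of radius $C/q$ around the given atom numbers, with $C$ large, contains an admissible point. Eq. (16) and $B'(A_0)\neq0$ give $A=A_0+O(g)$. The choice of $q$ gives the stated frequency.

This proves part ii), and part i) with shape error $O(1/A)$.

### 3.5 Change of shape at large amplitude

We now sharpen the error in case i). We treat species $\alpha$, the other being the same, and write $Q=Q_\alpha(\mu_\alpha)$. The correction found in Sec. 3.4 is negligible here, so it suffices to study $u_\alpha$.

Let $\bar V(x)$ be the mean of $Q_\beta^2(x+A\cos\theta)$ over $\theta$, and put

$$
\Theta(x,\theta)=g\int_0^\theta\big[Q_\beta^2(x+A\cos\theta')-\bar V(x)\big]d\theta' .
$$

Then $i\Theta Q\in\mathcal H$. For $0\le\theta\le\pi$, write $y=A\cos\theta$ and change variables in the integral. This gives

$$
\bar V=\frac{N_\beta}{\pi A},\qquad \Theta=O(1/A),\qquad \Theta_x=-\frac gAQ_\beta^2(x+y), \tag{24}
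$$

each up to an error $O\big((1+|x|)^3A^{-3}\big)$. The same error bound holds after further $x$-derivatives.

By Eqs. (11) and (13), $r=u_\alpha-Q$ satisfies $\langle r,\Xi Q\rangle=0$ and

$$
L_\alpha r=-gQ_\beta^2(x+y)Q+\tfrac12\delta a_\alpha^2Q+O(A^{-2})\quad\text{in }L^1\Sigma^m .
$$

On the other hand,

$$
L_\alpha(-i\Theta Q)=-\Theta_\theta Q+i\big(\Theta_xQ'+\tfrac12\Theta_{xx}Q\big),\qquad L_\alpha\,\partial_\mu Q=Q .
$$

By Eq. (24), the imaginary part of the first expression is $O(A^{-2})$ in $L^1\Sigma^m$. An integration by parts also gives $\langle i\Theta Q,\Xi Q\rangle=O(A^{-2})$.

Set $\lambda=\frac12\delta a_\alpha^2-gN_\beta/(\pi A)$, which is $O(1/A)$. Eq. (10) now shows that $r=-i\Theta Q+\lambda\,\partial_\mu Q+O(A^{-2})$. Equivalently,

$$
u_\alpha=e^{-i\Theta}Q_\alpha(\mu_\alpha+\lambda)+O(A^{-2})\quad\text{in }L^\infty\Sigma^m . \tag{25}
$$

Comparing atom numbers and using (a), we may replace $Q_\alpha(\mu_\alpha+\lambda)$ by the state with the prescribed atom number. The collisions thus change only the phase at order $1/A$, and $\eta=O(A^{-2})$.

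Finally we prove Eq. (5). By Eqs. (24) and (25), the current of $u_\alpha$ is

$$
J=\operatorname{Im}\bar u_\alpha\partial_xu_\alpha=\frac gAQ_\alpha^2(x)Q_\beta^2(x+y)+O(A^{-2}).
$$

Eq. (11) gives the continuity equation $\Omega\,\partial_\theta|u_\alpha|^2=-\partial_xJ+O(A^{-2})$. Integrate it from $y=1$ to $y=-1$, which takes a time $O(1/A)$. The density changes by

$$
-\frac g{A^2}\,\partial_x\big(Q_\alpha^2\,\Gamma\big)+O(A^{-3}),\qquad \Gamma(x)=\int_{x-1}^{x+1}Q_\beta^2 .
$$

Suppose that, along a sequence of $q$, $|u_\alpha|$ were within $o(A^{-2})$ of a translate of $Q_\alpha$ at both instants. By Eq. (25), both translations would be $O(A^{-2})$. So $\partial_x(Q_\alpha^2\Gamma)$ would be a multiple of $\partial_xQ_\alpha^2$, and $\Gamma$ would be constant. But $\Gamma$ is positive and tends to zero at infinity. This proves Eq. (5) and completes the proof of the theorem.

## 4. Conclusion and Discussions

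The full CGPE in a harmonic trap have counter-oscillating states whose packets keep their shapes through infinitely many collisions. At weak interspecies coupling they exist near any amplitude, which gives an exact, all time counterpart of the motion seen in [7]. At any strength and either sign of the coupling they exist at arbitrarily large amplitude. Strong repulsion therefore does not rule out almost shape invariant phase separated states, which answers the question left open there in the large amplitude regime.

In the original units, with $\psi_j$ normalized to the atom number, the large amplitude states have the frequency

$$
\omega-\frac{g_{\alpha\beta}(N_\alpha+N_\beta)}{\pi m\omega A^3}+O(A^{-4}).
$$

This confirms the averaged Ehrenfest prediction, with the stationary shapes in place of Gaussians. The shape invariance is not exact: each collision deforms the packets at order $A^{-2}$, and the deformation does not accumulate. By Kohn's theorem, a centre of mass oscillation of any size can be superposed on each solution.

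The theorem is an existence result. It does not assert that these orbits are stable, or that Gaussian initial data follow them. It also does not cover strong interspecies coupling at moderate amplitude, where neither the coupling nor the duration of a collision is small.
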